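# An elementary proof of the classification and stability of one-parameter families with a parabolic cycle on $S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk, Ilyashenko and Solodovnikov classified the generic one-parameter unfoldings of vector fields on the sphere with a parabolic cycle, and proved that they are structurally stable. We give a shorter proof of both theorems that uses no normal form for the family. Its main analytic input is one Taylor estimate whose errors telescope along orbits. Stability is obtained for $C^2$-small perturbations, where the original proof needs $C^4$.

## 1. Introduction

### 1.1. The theorems

Vector fields and families are $C^\infty$. An *equivalence* of two fields is a homeomorphism that takes orbits to orbits and preserves their direction. As in [GIS], an equivalence defined on the whole sphere must also preserve its orientation.

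A field $v$ on $S^2$ is of *class $PC$* if:

- it has a cycle $\gamma$ whose return map, in a suitable chart on a transversal, is $P(x)=x+x^2+\cdots$;
- all singular points and all other cycles are hyperbolic;
- there are no saddle connections, loops included.

An unfolding $V=\{v_\varepsilon\}$ of $v=v_0$ is *transversal* to $PC$ if its return maps satisfy $\partial_\varepsilon P_\varepsilon(0)\neq0$ at $\varepsilon=0$.

By Takens' theorem [T], $P$ is the time-one map of a unique smooth germ of a vector field $u(x)=x^2+\cdots$. The *time functions* $T^\pm$ are primitives of $1/u$ on $\pm x>0$. They satisfy $T^\pm\circ P=T^\pm+1$. The *characteristic sets* of $v$ are
$$A^\pm=\{T^\pm(x):\ \pm x>0,\ x\text{ lies on a saddle separatrix}\}+\mathbb Z .$$
Since $u$ is unique, each set is well defined up to translation. The points of $A^-/\mathbb Z$ label the separatrices that tend to $\gamma$ in forward time. The points of $A^+/\mathbb Z$ label those that do so in backward time.

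Throughout, $a$ denotes a point of $A^-$ and $b$ a point of $A^+$. The field is *non-synchronized* if the differences $a-b\in\mathbb R/\mathbb Z$, one for each pair of separatrices, are distinct. A *$PC$-family* is a transversal unfolding of a non-synchronized field of class $PC$.

An equivalence of two such fields $v,\tilde v$ matches their separatrices. It therefore induces bijections $a\mapsto\tilde a$ and $b\mapsto\tilde b$ modulo $\mathbb Z$. We call it *admissible* if $a-b\mapsto\tilde a-\tilde b$ preserves the cyclic order on $\mathbb R/\mathbb Z$. This is the condition called equivalence of characteristic sets in [GIS].

A *sing-equivalence* of $V$ and $\tilde V$ consists of a germ of a homeomorphism $\varepsilon\mapsto\delta(\varepsilon)$ of $(\mathbb R,0)$ and equivalences $H_\varepsilon$ of $v_\varepsilon$ with $\tilde v_{\delta(\varepsilon)}$. The map $(\varepsilon,z)\mapsto H_\varepsilon(z)$ must be continuous at $(0,z)$ whenever $z$ is a singular point of $v_0$ or lies on a hyperbolic cycle of $v_0$. Without this continuity one has *weak equivalence*.

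**Theorem A (classification).** *Let $V,\tilde V$ be $PC$-families. For every sing-equivalence between them, $H_0$ is admissible. Conversely, if there is an admissible equivalence of $v_0$ with $\tilde v_0$, then $V$ and $\tilde V$ are sing-equivalent.*

**Theorem B (structural stability).** *Let $V$ be a $PC$-family.*

1. *Every $w\in PC$ sufficiently $C^2$-close to $v_0$ is non-synchronized, and all its transversal unfoldings are sing-equivalent to $V$.*
2. *Fix a small $\varepsilon_1>0$. Let $W=\{w_\varepsilon\}_{|\varepsilon|\le\varepsilon_1}$ be a family for which*
$$\sup_\varepsilon\big(\|w_\varepsilon-v_\varepsilon\|_{C^2}+\|\partial_\varepsilon w_\varepsilon-\partial_\varepsilon v_\varepsilon\|_{C^0}\big)$$
*is sufficiently small. Then $W$ meets $PC$ at exactly one parameter value. Its germ there is a $PC$-family sing-equivalent to $V$.*

These are the two main results of [GIS]. In the numbering of the arXiv version, Theorem A is Theorem 6, and Theorem B contains Theorems 1 and 3. The "$C^1$ metric" on families in Theorem 3 must refer to the dependence on the parameter. Indeed, the proof there uses $C^4$-closeness of the fields, and a perturbation that is only $C^1$-small in the phase variables can turn $\gamma$ into a band of cycles.

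### 1.2. Previous work and what is new

Sotomayor [So] studied the class $PC$ and predicted stability. Malta and Palis [MP] discovered the saddle connections that appear when $\gamma$ vanishes, and sketched a proof of a related stability result. The only complete proof of the classification and stability theorems known to us is that of [GIS]. The later theory of large bifurcation supports [GI] reduces weak equivalence to a semilocal problem, but does not solve that problem. It has recently been applied to two-parameter families with a parabolic cycle [D].

Our contribution is the following set of replacements.

| Step | In [GIS] | Here |
|---|---|---|
| Passage near the vanished cycle | Ilyashenko–Yakovenko embedding theorem for families [IY] | Taylor's formula (Lemma 1) |
| Each connection occurs once | Derivative of the transit time in the normalizing chart | Monotonicity of the return map (Proposition 3) |
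| Continuity of $A^\pm$ in the field | Proof of Takens' theorem redone with estimates, in $C^4$ | Lemma 1 again, in $C^2$ |
| Extension into discs | Classification of canonical regions, with special charts for each type | One formula (Lemma 5) |
| Nearby $PC$ fields are equivalent | Sotomayor's theorem | Lemma 4, already needed for $\varepsilon<0$ |

The formula in Lemma 5 also lets us check explicitly the joint continuity required of a sing-equivalence.

From [GIS] we keep the cutting of the sphere into an annulus and two discs, the idea of correcting the gluing by self-equivalences of the discs, and the argument identifying separatrices in §5.2. No result of that paper is used.

Comparing a map with the flow of its displacement is classical, and goes back at least to Szekeres [Sz]. The logarithm in Lemma 1 is the familiar first correction in the backward error analysis of Euler's method. Limits of transition maps near a saddle-node appear in [NPT, MK]. The clock in Lemma 5 is a variant of the arc-length method of [PP].

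### 1.3. Results used

Takens' theorem is applied only to single germs, where it defines the invariants. We use the Poincaré–Bendixson and Grobman–Hartman theorems, and the stable manifold theorem with parameters. Like [GIS], we also use the following classical result [AP, dB, P].

**Andronov–Pontryagin theorem.** *Let $v$ be a field on a closed disc, transversal to the boundary, with only hyperbolic singular points and cycles and with no saddle connections. Then the singular points and cycles are finite in number. Every field $w$ sufficiently $C^1$-close to $v$ has the same properties. It is equivalent to $v$ by a homeomorphism of the disc that tends uniformly to the identity as $w\to v$.*

## 2. Counting iterates

**Lemma 1.** *Let $f\ge0$ be a $C^2$ function on an interval, with $|f'|\le\frac12$ and $0\le f''\le3$, and suppose that $f'$ vanishes somewhere. Put $P=\mathrm{id}+f$. On a subinterval where $f>0$, put*
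$$t(x)=\int\frac{dx}{f(x)}+\frac12\log f(x).$$
*If $x$ and $y=P^n(x)$, $n\ge0$, lie in this subinterval, then*
$$|t(y)-t(x)-n|\le M\,(y-x),$$
*where $M$ is an absolute constant.*

*Proof.* The right side is additive along orbits, so it suffices to treat $n=1$. Put $d=f(x)=y-x$ and $\mu=f'(x)$. Integrating $|(f'^2)'|\le6|f'|$ from a minimum point of $f$ gives $\mu^2\le6d$.

We have $t(y)-t(x)=\int_0^1(N/Q)\,d\sigma$, where
$$N=1+\tfrac12f'(x+\sigma d)=1+\tfrac12\mu+O(d),\qquad Q=\frac{f(x+\sigma d)}{d}=1+\sigma\mu+O(d).$$
Also $|Q-1|\le\frac12$, because $|f'|\le\frac12$. Hence
$$N/Q=1+(\tfrac12-\sigma)\mu+O(\mu^2+d).$$
The middle term integrates to zero, and the last is $O(d)$. All constants are absolute. ∎

## 3. Crossing the annulus

Fix a $PC$-family. Choose coordinates $(\theta,x)$, $\theta\in\mathbb R/\mathbb Z$, near $\gamma=\{x=0\}$. Multiply the fields by a positive function so that $\dot\theta=1$ there.

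Let $\phi_\varepsilon^s$ be the flow, and let $P_\varepsilon=\mathrm{id}+f_\varepsilon$ be the return map to $\Gamma=\{\theta=0\}$, with $f_0=x^2+\cdots$. After replacing $\varepsilon$ by $-\varepsilon$ if necessary, there are $r,m>0$ such that, for $|x|\le r$ and small $\varepsilon$,
$$|f_\varepsilon'|<\tfrac12,\qquad 0<f_\varepsilon''<3,\qquad f_\varepsilon'(-r)<0<f_\varepsilon'(r),\qquad \partial_\varepsilon f_\varepsilon>m.\tag{1}$$
Thus $P_\varepsilon$ has two fixed points for $\varepsilon<0$ and none for $\varepsilon>0$. Lemma 1 applies for $\varepsilon\ge0$.

### 3.1. Time functions

Fix $x^-<0<x^+$ close to $0$, and normalize $T^\pm(x^\pm)=0$. Put
$$t^\pm_\varepsilon(x)=\int_{x^\pm}^x\frac{dy}{f_\varepsilon(y)}+\frac12\log f_\varepsilon(x).$$
Taylor's formula for the flow of $u$ gives $f_0=u+\frac12uu'+O(x^4)$ and $f_0'=u'+O(x^2)$. Hence
$$(T^\pm-t_0^\pm)'=\frac{f_0-u-\frac12uf_0'}{uf_0}$$
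is bounded, and $T^\pm-t^\pm_0$ has a finite limit $k^\pm$ at $0$.

Apply Lemma 1 to an orbit segment with one end at $x$, and let the other end tend to $0$. This gives
$$|T^\pm(x)-t_0^\pm(x)-k^\pm|\le M|x|.\tag{2}$$

For $\varepsilon>0$ define
$$\tau=\tau(\varepsilon)=\int_{x^-}^{x^+}\frac{dx}{f_\varepsilon(x)}+k^--k^+ .$$
By (1) and monotone convergence, $\tau$ increases strictly to $+\infty$ as $\varepsilon\downarrow0$. We use it as a second parameter on the half-family $\varepsilon>0$.

### 3.2. Transversal loops

The curves
$$c^\pm(s)=\phi_0^{-s}\big((T^\pm)^{-1}(s)\big),\qquad \mp s\ge0,$$
are $1$-periodic, because $T^\pm\circ P_0=T^\pm+1$. Extend them periodically to $\mathbb R$. They satisfy $\theta(c^\pm(s))=-s$, and they are transversal to $v_0$ because $u\ne0$ away from $0$.

Their images $C^\pm$ cut the sphere into an annulus $U\supset\gamma$ and two closed discs $D^\pm$, with $\partial D^\pm=C^\pm$. For small $\varepsilon$, orbits enter $U$ through $C^-$ and leave it through $C^+$.

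We use $s$ as the coordinate on $C^\pm$. The separatrices of $v_0$ meet $C^\pm$ exactly at the points of $A^\pm$. A *circle map* will mean an increasing homeomorphism of $\mathbb R$ commuting with $s\mapsto s+1$, or the map of loops that it induces.

For $\varepsilon>0$, the orbit of $c^-(s)$ crosses $U$ in a finite time $\ell_\varepsilon(s)$. Since $\dot\theta=1$, the transition from $C^-$ to $C^+$ is the circle map $\Delta_\varepsilon(s)=s-\ell_\varepsilon(s)$.

**Lemma 2.** *As $\varepsilon\downarrow0$, we have $\Delta_\varepsilon(s)=s-\tau+o(1)$, uniformly in $s$.*

*Proof.* For $x\in[x^-,x^+]$, let $T^\pm_\varepsilon(x)$ be the time $s$ for which $\phi_\varepsilon^{-s}(x)\in C^\pm$. This point of $C^\pm$ is then $c^\pm(s)$. As $\varepsilon\to0$, we have $T_\varepsilon^\pm\to T^\pm$ and $t_\varepsilon^\pm\to t_0^\pm$, locally uniformly on $\pm x>0$.

Fix a small $\eta>0$. For small $\varepsilon$, every orbit crossing $U$ meets $\Gamma$ at a point $x\in[-2\eta,-\eta]$, and later at a point $y=P_\varepsilon^n(x)\in[\eta,2\eta]$. Its crossing time is $T_\varepsilon^-(x)+n-T_\varepsilon^+(y)$. By Lemma 1,
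$$n=t_\varepsilon^+(y)-t_\varepsilon^-(x)+\int_{x^-}^{x^+}\frac{dx}{f_\varepsilon}+O(\eta).$$
So the crossing time equals
$$\tau+\big(T_\varepsilon^--t_\varepsilon^--k^-\big)(x)-\big(T_\varepsilon^+-t_\varepsilon^+-k^+\big)(y)+O(\eta).$$
By (2), this is $\tau+O(\eta)+o(1)$. Since $\eta$ is arbitrary, the lemma follows. ∎

### 3.3. Saddle connections

By the Andronov–Pontryagin theorem, there are equivalences $\Psi_\varepsilon$ of $v_0$ with $v_\varepsilon$ on $D^-\cup D^+$ that tend uniformly to $\Psi_0=\mathrm{id}$. They take each separatrix to its continuation. On $C^\pm$ we regard them as circle maps close to the identity. For $\varepsilon>0$ put
$$F_\tau=\Psi_\varepsilon^{-1}\circ\Delta_\varepsilon\circ\Psi_\varepsilon,\qquad\text{so that}\qquad F_\tau(s)=s-\tau+o(1).\tag{3}$$
Thus $v_\varepsilon$ is obtained by gluing two fixed discs along $F_\tau$.

Let $\Lambda=A^--A^+\subset\mathbb R$. This is a discrete periodic set, possibly empty. By non-synchronization, $\lambda=a-b$ determines $(a,b)$ up to a common integer shift.

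**Proposition 3.** *There are numbers $\tau_\lambda$, strictly increasing in $\lambda\in\Lambda$, with $\tau_\lambda-\lambda\to0$ as $|\lambda|\to\infty$, such that for all large $\tau$ and all $a,b$,*
$$\operatorname{sign}\big(F_\tau(a)-b\big)=\operatorname{sign}\big(\tau_{a-b}-\tau\big).\tag{4}$$

*Proof.* **Step 1: choice of crossings.** Follow a separatrix that crosses $C^-$. Let $p_j(\varepsilon)$ be its successive crossings with $\Gamma$ in the interior of $U$. A dot denotes the $\varepsilon$-derivative at $0$. Differentiating $p_{j+1}=P_\varepsilon(p_j)$ gives
$$\dot p_{j+1}>P_0'(p_j)\,\dot p_j+m,\qquad 0<P_0'(p_j)<1.$$
As long as $\dot p_j\le0$, we get $\dot p_{j+1}>\dot p_j+m$. Hence some crossing $p$ has $\dot p>0$.

For a separatrix that crosses $C^+$, number the crossings backwards, so that $q_j=P_\varepsilon(q_{j+1})$. Here $P_0'>1$, so $\dot q_{j+1}\ge0$ implies $\dot q_{j+1}<\dot q_j-m$. Hence some crossing $q$ has $\dot q<0$.

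Fix such a crossing on each of these finitely many separatrices. On a common interval $[0,\varepsilon_0]$, all the $p(\varepsilon)$ are negative and increasing, and all the $q(\varepsilon)$ are positive and decreasing.

**Step 2: uniqueness.** The number $F_\tau(a)-b$ has the sign of
$$d_\lambda=\Delta_\varepsilon(\Psi_\varepsilon a)-\Psi_\varepsilon b,\qquad\lambda=a-b.$$
This function is continuous in $\varepsilon>0$, since $\Psi_\varepsilon a$ and $\Psi_\varepsilon b$ are the points where the continued separatrices meet the loops.

Suppose that it vanishes at $\varepsilon_*<\varepsilon_0$. The two separatrices then coincide, so $q=P_{\varepsilon_*}^n(p)$ for some $n>0$. Near $\varepsilon_*$,
$$d_\lambda=T_\varepsilon^+\big(P_\varepsilon^n(p(\varepsilon))\big)-T^+_\varepsilon\big(q(\varepsilon)\big),$$
because both sides are continuous, agree modulo $1$, and vanish at $\varepsilon_*$.

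Now $T_\varepsilon^+$ is increasing in $x$, and $P_\varepsilon(x)$ is increasing in both variables. Thus $P_\varepsilon^n(p(\varepsilon))$ increases while $q(\varepsilon)$ decreases. So, as $\varepsilon$ grows, $d_\lambda$ changes sign from $-$ to $+$ at every zero. It therefore has at most one zero in $(0,\varepsilon_0)$.

**Step 3: location.** By Lemma 2, $d_\lambda=\lambda-\tau+o(1)$, uniformly in $\lambda$. Let $\kappa$ be a third of the smallest gap of $\Lambda$. Choose $\tau_*>\tau(\varepsilon_0)$ so that the error is less than $\kappa$ for $\tau\ge\tau_*$.

For $\lambda\ge\tau_*+\kappa$, the function $d_\lambda$ has a zero $\tau_\lambda$ within $\kappa$ of $\lambda$, and $\tau_\lambda-\lambda\to0$. For the remaining $\lambda$, put $\tau_\lambda=\lambda$. These numbers increase strictly with $\lambda$, and (4) holds for $\tau>\tau_*+2\kappa$. ∎

## 4. Two extension lemmas

A tilde marks the objects of §3 for a second $PC$-family.

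**Lemma 4 (annulus).** *Let $X,\tilde X$ be fields $C^2$-close to $v_0,\tilde v_0$. Suppose that they have the same number of cycles, one or two, in $U$ and $\tilde U$. Then any circle maps $C^\pm\to\tilde C^\pm$ extend to an equivalence of $X|_U$ with $\tilde X|_{\tilde U}$.*

*Proof.* Rescale both fields so that $\dot\theta=1$, and let $\phi,\tilde\phi$ be their flows. Let $g$ be the given map on $C^-$, and take $\ell_0>\max|g-\mathrm{id}|$. Between $C^-$ and the nearest cycle, use the map
$$\phi^\ell(c^-(s))\mapsto\tilde\phi^{\ell'}\big(\tilde c^-(g(s))\big),\qquad \ell'=\ell+\min(\ell/\ell_0,1)\,(g(s)-s),\quad \ell\ge0.$$
It preserves $\theta$ for $\ell\ge\ell_0$. So it extends continuously to the cycle, as the map that preserves $\theta$. The side of $C^+$ is treated symmetrically.

If there are two cycles, both return maps move all points between them to the left, by convexity. On these intervals the return maps are therefore conjugate by an increasing homeomorphism, chosen freely on one fundamental interval. Transport this conjugacy by the flows. The resulting map preserves $\theta$, so the pieces agree on the cycles. ∎

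Now let $D$ be one of the discs $D^\pm$, and let $A$ be the corresponding characteristic set. Let $R\subset D$ consist of the points whose $v_0$-orbit meets $\partial D$ and is not a separatrix. This set is open in $D$, and it contains no singular points or cycles.

**Lemma 5 (disc).** *Every circle map $g$ fixing $A$ pointwise extends to a self-equivalence $G[g]$ of $v_0|_D$, in such a way that the following holds. Suppose that a sequence of such maps satisfies*
$$g_i(s_i)\to s\quad\text{whenever}\quad s_i\to s\in A.\tag{5}$$
*Then $G[g_i](z_i)\to z$ whenever $z_i\to z\in D\setminus R$.*

*Proof.* Reverse time if necessary, so that the field points into $D$.

**A clock.** By the Grobman–Hartman theorem and a power change on each axis, near each saddle there are continuous coordinates in which the flow is $(e^{-t}\xi,e^t\zeta)$. Near each attracting cycle choose an angular coordinate $\vartheta\in\mathbb R/\mathbb Z$ with $\dot\vartheta>0$.

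Let $\rho$ be a continuous function on $D$, positive except at the saddles, that equals $|\xi|+|\zeta|$ near the saddles and $\dot\vartheta$ near the attracting cycles. Parametrize orbits by $\ell=\int\rho\,dt$.

Near a saddle, $d\ell=d(|\zeta|-|\xi|)$. On each closed quadrant, the first integral $|\xi\zeta|$ and the clock $|\zeta|-|\xi|$ are coordinates. So, for this clock, the quadrant is a flow box whose edge is the broken orbit through the saddle.

Let $J$ be a component of $\mathbb R\setminus A$. Up to integer shifts there are finitely many. For $s\in J$, let $\Phi(s,\ell)$ be the point reached from $s\in\partial D$ after clock time $\ell$. Then $(s,\ell)$ are coordinates on a component of $R$, with $s$ taken modulo $1$ if $J=\mathbb R$.

By the flow-box description, $\Phi$ extends continuously to $\bar J\times[0,\infty)$. An endpoint of $J$ follows a stable separatrix to its saddle, and continues along the unstable separatrix on the side of $J$.

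There are no saddle connections. By the Poincaré–Bendixson theorem, each path $\Phi(s,\cdot)$ with $s\in\bar J$ therefore tends to a sink or an attracting cycle $Z$. Basins are open, so $Z$ does not depend on $s$. By compactness of $\bar J$ (or of $\mathbb R/\mathbb Z$), the convergence is uniform.

If $Z$ is a cycle, then for large $\ell$,
$$\vartheta(\Phi(s,\ell))=\ell+\beta(s)\pmod 1,$$
with $\beta:\bar J\to\mathbb R$ continuous. If $Z$ is a sink, put $\beta=0$. Choose
$$\ell_0>\sup\{|\beta(s)-\beta(s')|:\ |s-s'|\le1\}.$$
The supremum is finite even when $J=\mathbb R$, since $\beta(s+1)-\beta(s)$ is then constant.

**The extension.** We may assume $|g-\mathrm{id}|\le1$. This is automatic if $A\neq\emptyset$, and otherwise we add an integer to $g$. Let $G[g]$ be the identity outside $R$, and on each component of $R$ put
$$G[g]\big(\Phi(s,\ell)\big)=\Phi\Big(g(s),\ \ell+\min(\ell/\ell_0,1)\big(\beta(s)-\beta(g(s))\big)\Big).$$
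This is a bijection of $D$ that extends $g$, is continuous on $R$, and takes directed orbits to directed orbits.

**Continuity.** Let $g_i$ satisfy (5), and let $z_i\to z\notin R$. Points outside $R$ are fixed. Passing to subsequences, we may therefore assume that $z_i=\Phi(s_i,\ell_i)$ for a single $J$, with $s_i\to s\in\bar J$ and $\ell_i\to\ell\in[0,\infty]$.

- If $\ell=\infty$, then both $z_i$ and $G[g_i](z_i)$ approach $Z$. When $Z$ is a cycle, they have the same angle $\vartheta$ for large $i$. So they have the same limit.
- If $\ell<\infty$, then $s$ is an endpoint of $J$, because $z\notin R$. By (5), $g_i(s_i)\to s$. Hence $G[g_i](z_i)\to\Phi(s,\ell)=z$.

This proves the last assertion of the lemma. Applied to a constant sequence $g_i=g$, it shows that $G[g]$ is continuous on all of $D$. Hence $G[g]$ is a homeomorphism. ∎

## 5. Proof of Theorem A

### 5.1. An admissible equivalence gives a sing-equivalence

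Let $\hat H$ be an admissible equivalence of $v_0$ with $\tilde v_0$. It takes $\gamma$, the only semistable cycle, to $\tilde\gamma$.

**Normalization.** The flow identifies the union of the orbits crossing $\tilde C^\pm$ with $\tilde C^\pm\times\mathbb R$. The compact set $\hat H(C^\pm)$ meets each of these orbits once, so it is the graph of a continuous function. After a compactly supported slide along orbits, we may assume that $\hat H(C^\pm)=\tilde C^\pm$.

The loops $c^\pm$ are homotopic in $U$ to $\gamma$ traversed backwards, and likewise for $\tilde c^\pm$. Hence $\hat H$ restricts to circle maps. Fix their lifts, and write $\tilde a=\hat H(a)$ and $\tilde b=\hat H(b)$.

The bijection $\lambda=a-b\mapsto\tilde\lambda=\tilde a-\tilde b$ from $\Lambda$ to $\tilde\Lambda$ is increasing. Indeed, by admissibility it agrees modulo $1$ with an increasing bijection $\nu$ that commutes with the unit shift. When $a$ increases by less than $1$ and $b$ is fixed, the increments of $\tilde\lambda$ and $\nu(\lambda)$ lie in $(0,1)$ and agree modulo $1$. So they are equal. The same holds when $b$ decreases and $a$ is fixed. Hence $\tilde\lambda-\nu(\lambda)$ is constant.

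**The parameter.** Define $h(\tau_\lambda)=\tilde\tau_{\tilde\lambda}$ and interpolate affinely. If $\Lambda=\emptyset$, take $h=\mathrm{id}$. By Proposition 3, the gaps in both sequences are bounded above and away from zero. So $h$ is an increasing Lipschitz homeomorphism of $\mathbb R$.

Define $\delta=\delta(\varepsilon)$ by $\tilde\tau(\delta)=h(\tau(\varepsilon))$ for $\varepsilon>0$, and by $\delta=\varepsilon$ for $\varepsilon\le0$.

**The loops.** Let $\varepsilon>0$ be small, and write $F=F_\tau$ and $\tilde F=\tilde F_{h(\tau)}$. By (4), the numbers $F(a)-b$ and $\tilde F(\tilde a)-\tilde b$ have the same sign for all $a,b$. So the assignment
$$b\mapsto\tilde b,\qquad F(a)\mapsto\tilde F(\tilde a)$$
is well defined and strictly increasing on the set of *nodes* $A^+\cup F(A^-)$. Interpolate affinely to get a circle map $g^+_\varepsilon$. If there are no nodes, take the identity. Put
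$$g_\varepsilon^-=\tilde F^{-1}\circ g_\varepsilon^+\circ F.\tag{6}$$
For $\varepsilon\le0$, put $g_\varepsilon^\pm=\hat H|_{C^\pm}$. In all cases $g^\pm_\varepsilon=\hat H$ on $A^\pm$.

**The sphere.** On the discs $D^\pm$ define
$$H_\varepsilon=\tilde\Psi_\delta\circ\hat H\circ G[\hat H^{-1}g_\varepsilon^\pm]\circ\Psi_\varepsilon^{-1}.\tag{7}$$
For $\varepsilon\le0$, extend this map over $U$ by Lemma 4. For $\varepsilon>0$, equation (6) says that $H_\varepsilon\circ\Delta_\varepsilon=\tilde\Delta_\delta\circ H_\varepsilon$ on $C^-$. So we extend by mapping each orbit segment in $U$ to the corresponding segment in $\tilde U$, linearly in time.

The result is an equivalence of $v_\varepsilon$ with $\tilde v_\delta$. It preserves orientation, because (7) does.

**Continuity at $\varepsilon=0$.** We claim that there is a constant $L$ such that, as $\varepsilon\downarrow0$,
$$|g_\varepsilon^\pm(s)-g_\varepsilon^\pm(s')|\le L|s-s'|+o(1)\qquad\text{uniformly for }|s-s'|\le1.\tag{8}$$

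Consider first $g^+_\varepsilon$ at two adjacent nodes. If both lie in $A^+$, or both in $F(A^-)$, then by (3) their distance is bounded away from zero. Their images are at distance at most $1$, so (8) holds for them.

Otherwise the nodes are $b$ and $F(a)$, with $\lambda=a-b=\tau+O(1)$. By (3) and Proposition 3,
$$|F(a)-b|=|\tau_\lambda-\tau|+o(1),\qquad|\tilde F(\tilde a)-\tilde b|=|h(\tau_\lambda)-h(\tau)|+o(1).$$
Since $h$ is Lipschitz, (8) holds for these nodes too.

The map $g^+_\varepsilon$ is affine between nodes, and the number of nodes per period is bounded. So (8) holds for $g_\varepsilon^+$ everywhere. It follows for $g_\varepsilon^-$ from (3) and (6).

By (8), the maps $\hat H^{-1}g^\pm_{\varepsilon_i}$ satisfy (5) for every sequence $\varepsilon_i\to0$. Also $\Psi_\varepsilon$ and $\tilde\Psi_\delta$ tend to the identity. Lemma 5 and (7) now show that $H_{\varepsilon_i}(z_i)\to\hat H(z)=H_0(z)$ whenever $z_i\to z$ and $z$ is singular or lies on a hyperbolic cycle. Thus we have a sing-equivalence. ∎

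### 5.2. In a sing-equivalence, $H_0$ is admissible

Let $(\delta(\varepsilon),H_\varepsilon)$ be a sing-equivalence. Counting cycles shows that $\delta(\varepsilon)>0$ for $\varepsilon>0$.

Say that an orbit $Z$ of $v_0$ is *respected* if, for small $\varepsilon$, the map $H_\varepsilon$ takes the continuation of $Z$ to the continuation of $H_0(Z)$. Singular points and hyperbolic cycles are respected. This follows from the required continuity, since their continuations are the only singular points or cycles nearby.

We show that a separatrix $l$ crossing $C^-$ is respected. The case of $C^+$ is symmetric. Let $E$ be its saddle, and let $l'$ be the other unstable separatrix of $E$. Since $H_\varepsilon$ preserves the cyclic order of the four separatrices at the saddle, it suffices to find one of them that is respected.

- Suppose that $l'$ stays in $D^-$. Then it tends to a hyperbolic attractor there, and this persists. The continuation of $l$ leaves $D^-$ for good. The attractor is respected, hence so is $l'$.
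- Suppose that $l'$ crosses $C^-$. Then $l\cup E\cup l'$ cuts $D^-$ in two and separates the stable separatrices of $E$. These therefore come from different hyperbolic repellers, and this persists. The repellers are respected, hence so are the stable separatrices.

Consequently, the separatrices labelled $a,b$ coincide for $v_\varepsilon$ if and only if those labelled $\tilde a,\tilde b$ coincide for $\tilde v_{\delta(\varepsilon)}$.

By Proposition 3, as $\varepsilon\downarrow0$ the pairs of separatrices connect one at a time, repeatedly, in the cyclic order of the differences $a-b$ modulo $1$. The same holds for $\tilde V$. Since $\delta(\varepsilon)$ is increasing, the two cyclic orders agree. ∎

## 6. Proof of Theorem B

**Part 1.** Use the annulus $U$, the discs $D^\pm$ and the transversal $\Gamma$ of $v_0$ for $w$ as well.

By the Andronov–Pontryagin theorem, $w$ has only hyperbolic cycles in $D^\pm$, and there it is equivalent to $v_0$ by a homeomorphism close to the identity. So its parabolic cycle lies in $U$. The displacement function of its return map satisfies the first three conditions of (1) and has a double zero $x_*$. It is therefore positive elsewhere, and $w$ has no other cycle in $U$.

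By Lemma 4, the equivalence on the discs extends to an equivalence $\hat H$ on the sphere. It takes each separatrix to its continuation.

Take two separatrices of $w$ that wind onto its parabolic cycle from the same side, and let $p,p'$ be crossings of them with $\Gamma\cap U$. Let $T$ be the time function of $w$ on this side, extended by $T\circ P=T+1$. Let $t$ be the function of Lemma 1 for $w$. The proof of (2) gives
$$\big|\big(T(p')-T(p)\big)-\big(t(p')-t(p)\big)\big|\le M\big(|p-x_*|+|p'-x_*|\big),$$
with the same absolute constant $M$.

Replacing $p,p'$ by their $j$-th iterates towards $x_*$ does not change $T(p')-T(p)$. Given $\eta>0$, choose $j$ so that the right side is less than $\eta$ for $v_0$. It is then less than $\eta$ for all nearby $w$. For this fixed $j$, the explicit quantity $t(p')-t(p)$ depends continuously on $w$. Hence $T(p')-T(p)$ is continuous at $w=v_0$.

Thus, after translations, the characteristic sets of $w$ are pointwise close to those of $v_0$. The finitely many distinct differences $a-b\in\mathbb R/\mathbb Z$ stay distinct and keep their cyclic order. So $w$ is non-synchronized and $\hat H$ is admissible. Theorem A now applies.

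**Part 2.** The inequalities (1) persist for $W$. So the minimum over $[-r,r]$ of its displacement function increases strictly with $\varepsilon$. This minimum vanishes at exactly one value $\varepsilon_*$, and $\varepsilon_*\to0$ as $W\to V$.

For $\varepsilon\neq\varepsilon_*$, all cycles of $w_\varepsilon$ are hyperbolic. The field $w_{\varepsilon_*}$ has one parabolic cycle in $U$, which no separatrix can cross, and it has no degeneracies in the discs. So $w_{\varepsilon_*}\in PC$.

By the last inequality of (1), $W$ is transversal to $PC$ at $\varepsilon_*$. Since $w_{\varepsilon_*}$ is $C^2$-close to $v_0$, Part 1 finishes the proof. ∎
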